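\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ben}{\begin{eqnarray}}
\newcommand{\een}{\end{eqnarray}}
\newcommand{\sech}{{\rm sech}}
\newcommand{\arcsinh}{\,{\rm arcsinh}\,}
\newcommand{\VN}{{\cal V}_N}
\newcommand{\FN}{{\cal F}_N}

\begin{document}
\title{Universal family of sine-Gordon models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of sine-Gordon models whose potentials are rational in $\tan\phi$ and whose kinks are all written with exponentials, radicals and arctangents. For any number of sectors, the positions of the minima and maxima, the heights of the maxima and the kink energies can be prescribed, subject only to the obvious inequality. The family is dense among all rational periodic potentials with massive vacua and closed-form kinks, and we determine its closure. For an odd number of vacua per period it approximates every smooth potential with massive vacua, with all derivatives. For an even number there is exactly one obstruction, a sum rule for the kink tails. Solvable models with finitely many harmonics, in contrast, are nowhere dense.
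\end{abstract}
\maketitle

The sine-Gordon model is the simplest periodic theory of a real scalar field in $(1,1)$ spacetime dimensions, and all its kinks are copies of one another. Periodic potentials with several distinct topological sectors have a richer set of defects. These are still Bogomol'nyi-Prasad-Sommerfield (BPS) states \cite{BPS}, but the first-order equation gives the coordinate as a function of the field, and this relation can seldom be inverted.

The deformation procedure \cite{BLM} avoids this difficulty. In \cite{BLMS} it led to potentials rational in $\tan\phi$, with $s+1$ distinct sectors and explicit kinks. There a single real parameter fixes all the minima, maxima and energies, and all the vacua have the same meson mass. The Chebyshev deformations of \cite{cheb} were later used in \cite{multi} to get a discrete set of solvable finite Fourier series, with any number of sectors. Other families appear in \cite{flat}, to first order in a small parameter, and composed deformations are considered in \cite{flat,comp}. In these works the structure of the sectors is an outcome of the chosen function, and cannot be specified in advance.

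In this work we solve the inverse problem. We enlarge the family of \cite{BLMS}, keeping the potentials rational and the kinks explicit, and establish three results. Result (I) identifies all the potentials that can be approximated by solvable ones, and shows that the new family approximates each of them. Result (II) gives necessary and sufficient conditions for a list of minima, maxima, energies and masses to occur in a solvable model. Result (III) shows that (I) fails for finite Fourier series.

We start from the Lagrange density
\be
{\cal L}=\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)
\ee
in dimensionless units. For $N\geq1$, let $\VN$ be the set of smooth potentials $V\geq0$ with $V(\phi+\pi)=V(\phi)$ and exactly $N$ zeros per period, all with $V''>0$. We list the zeros in increasing order as $v_j$, with $v_{j+N}=v_j+\pi$. The meson masses are $m_j=\sqrt{V''(v_j)}$, and sector $j$ is the interval $(v_j,v_{j+1})$. We write $V=w^2/2$, where $w=W_\phi$ has sign $(-1)^j$ in sector $j$. Then $w$ is smooth, and
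\be
w(\phi+\pi)=\sigma w(\phi),\qquad w'(v_j)=\lambda_j,
\ee
with $\sigma=(-1)^N$ and $\lambda_j=(-1)^jm_j$. The kink of sector $j$ solves $d\phi/dx=|w|$ and has energy
\be\label{E}
E_j=\int_{v_j}^{v_{j+1}}|w|\,d\phi .
\ee

Unless stated otherwise, limits of functions mean uniform convergence of the function and of each derivative. If $V_n\to V$ within $\VN$, strict convexity near the minima shows that $V_n$ eventually has exactly one zero near each $v_j$. Factoring out this double zero, we see that the minima, the masses and the functions $w_n$ converge too.

We call $V\in\VN$ {\it solvable} if it is rational in $\tan\phi$ and at least one of its kinks is Liouvillian. This means that the kink is obtained from constants by finitely many algebraic operations, integrations and exponentiations. The notion is deliberately broad: it includes all elementary functions, and allows roots of polynomials of any degree.

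The deformation of $V$ by a function $h$ is \cite{BLM}
\be\label{def}
h^*V(\phi)=\frac{V(h(\phi))}{h'^2(\phi)},
\ee
and $h^{-1}$ carries the kinks of $V$ to those of $h^*V$. Let ${\cal D}$ be the group of smooth functions with $h'>0$ and $h(\phi+\pi)=h(\phi)+\pi$. Deformations in ${\cal D}$ preserve $\VN$ and the masses, and they change $w$ into $w(h)/h'$.

Let us now introduce the functions from which the family is built. Besides the shifts $\phi\to\phi+a$, we use three kinds. The first is the one of \cite{BLMS},
\be
\tan A_r(\phi)=r\tan\phi,\qquad r>0 .
\ee
The second is a hyperbolic version of the Chebyshev deformation,
\be
\cot B_k(\phi)=\sinh\left(k\arcsinh\cot\phi\right),
\ee
with $k=1,3,5,\dots$. In both cases we take the continuous branch that vanishes at $\phi=0$. Since $k$ is odd, $\cot B_k$ is a polynomial of degree $k$ in $\cot\phi$, with positive derivative. Thus $B_k'>0$ away from the multiples of $\pi$, while $B_k\simeq2^{1-k}\phi^k$ near the origin. The inverses are obtained with $r\to1/r$ and $k\to1/k$.

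The third kind is
\be\label{C}
C(\phi)=\phi+\arctan\left[\epsilon K_r(\phi-a)\right],
\ee
where
\be
K_r(\phi)=A_r'(\phi)=\frac{r}{\cos^2\phi+r^2\sin^2\phi}.
\ee
We require $|\epsilon|\max|K_r'|<1$, so that $C\in{\cal D}$. With $y=\tan(\phi-a)$ and $\tau=\tan(C-a)$, the addition formula turns \eqref{C} into
\ben\label{cubic}
&&r(r+\epsilon\tau)y^3+r(\epsilon-r\tau)y^2\nonumber\\
&&\qquad+(1+\epsilon r\tau)y+\epsilon r-\tau=0 .
\een
Hence $\tau$ is rational in $y$, and $y$ is the only real root of a cubic, given by Cardano's formula.

Let $\Theta$ be any finite composition of these functions and shifts such that $\Theta'$ vanishes only where $\sin N\Theta=0$. It is an analytic increasing bijection, with $\Theta(\phi+\pi)=\Theta(\phi)+\pi$. We deform the model $\mu^2(1-\chi^2)^2/2$, $\mu>0$, with $\chi=\cos N\Theta(\phi)$, and get
\be\label{U}
U(\phi)=\frac{\mu^2}{2N^2}\,\frac{\sin^2N\Theta(\phi)}{\Theta'^2(\phi)} .
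\ee
These potentials form the new family, which we call $\FN$. They are rational in $\tan\phi$, because $\tan\Theta$ is. The family of \cite{BLMS} is the case $N=2s$, $\mu=2$ and $\Theta=A_r+\pi/(4s)$.

The minima of \eqref{U} are $v_j=\Theta^{-1}(j\pi/N)$. If $\Theta-j\pi/N$ vanishes to order $k_j$ at $v_j$, then $w=\mu\sin(N\Theta)/(N\Theta')$ has a simple zero there, and
\be\label{mass}
m_j=\mu/k_j .
\ee
Thus $U\in\VN$. The kinks of all the sectors are
\be\label{kink}
\phi_j(x)=\Theta^{-1}\left(\frac{j\pi+2\arctan e^{\mu x}}{N}\right).
\ee
Indeed, along \eqref{kink} we have $|\sin N\Theta|=\sech(\mu x)$ and $d\Theta/dx=(\mu/N)\,\sech(\mu x)$, which is the first-order equation. Inverting $\Theta$ one factor at a time expresses $\tan\phi_j$ by radicals in $e^{\mu x}$. The kinks are linearly stable, since their zero modes $d\phi_j/dx$ have no nodes.

Any positive odd integers $k_0,\dots,k_{N-1}$ can occur in \eqref{mass}. To see this, take
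\be\label{seed}
\Theta=B^{(0)}\circ\cdots\circ B^{(N-1)},
\ee
with $B^{(j)}(\phi)=a_j+B_{k_j}(\phi-a_j)$. Here $a_0=0$, and $a_j$ is the point sent to $j\pi/N$ by the factors to the left of $B^{(j)}$. The factor $B^{(j)}$ contributes the order $k_j$ over $j\pi/N$ modulo $\pi$, and has no other critical point. We say that a list of masses has {\it odd ratios} if every $m_i/m_j$ is a quotient of odd integers. These are exactly the lists $\mu/k_j$ with odd $k_j$. They are dense among all lists, as we see by taking $\mu$ large and $k_j$ an odd integer nearest to $\mu/m_j$.

To describe the reach of the family we need one more quantity. For even $N$, let
\be\label{I}
I={\rm P}\!\!\int\frac{d\phi}{w(\phi)}
\ee
be the principal value over one period. We call $V$ {\it balanced} if $N$ is odd, or if $N$ is even and $I=0$. This is a sum rule for the tails. Suppose that the kink of sector $j$ behaves as $v_j+\alpha_je^{m_jx}$ on the left and as $v_{j+1}-\beta_je^{-m_{j+1}x}$ on the right. Using $dx=d\phi/|w|$ in each sector, we get
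\be
I=\sum_{j=0}^{N-1}(-1)^j\left(\frac{\ln\alpha_j}{m_j}+\frac{\ln\beta_j}{m_{j+1}}\right).
\ee
We can now state the main result.

\medskip
(I) {\it A potential $V\in\VN$ is a limit of solvable potentials in $\VN$ if and only if it is balanced. In that case it is a limit of potentials $U_n\in\FN$ with exactly the same minima and kink energies as $V$. We can also make $U_n$ agree with $V$, to any given finite order, at any finite set of points where $V>0$. If the masses of $V$ have odd ratios, we can keep them exactly as well.}
\medskip

We first rewrite the balance condition. The function $1/w$ has a primitive $X$, unique up to one additive constant, such that $X-\lambda_j^{-1}\ln|\phi-v_j|$ is smooth near each $v_j$. The difference $X(\phi+\pi)-\sigma X(\phi)$ is constant. For even $N$ it equals $I$, and for odd $N$ it is removed by adding a constant to $X$. So $V$ is balanced precisely when we can choose
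\be\label{X}
X(\phi+\pi)=\sigma X(\phi).
\ee
For the models \eqref{U} this holds with $X=\mu^{-1}\ln|\tan(N\Theta/2)|$.

To prove necessity we use a theorem of Srinivasan, Theorem 2.2(IV) of \cite{Sri}: every differential field that strictly contains $\mathbb C$ and lies in a Liouvillian extension of $\mathbb C$ has an element $g\notin\mathbb C$ with $dg/dx=1$, or with $dg/dx=cg$ for some $c\in\mathbb C$. Let $V$ be solvable and let $\phi(x)$ be its Liouvillian kink. The field generated by $e^{2i\phi}$ and $d\phi/dx=\pm w$ is closed under $d/dx$, so the theorem applies to it.

The resulting $g$ is rational in $e^{2i\phi}$ and $w(\phi)$. Since $w$ is real analytic, $g$ is a meromorphic function of $\phi$ near the whole real axis. After absorbing a sign, it obeys $g_\phi=1/w$ or
\be\label{g}
\frac{g_\phi}{g}=\frac{c}{w},\qquad c\neq0,
\ee
in one sector, and hence in all of them. The first alternative is impossible, because $1/w$ has nonzero residues. In \eqref{g}, the residue $c/\lambda_j$ is the order of $g$ at $v_j$, an integer. Therefore $c$ is real and
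\be\label{rat}
m_i/m_j\in\mathbb Q .
\ee
Moreover, we may take $X=c^{-1}\ln|g|$. For even $N$ both $e^{2i\phi}$ and $w$ have period $\pi$, so $X$ does too, and $I=0$. Finally, $I$ is continuous on $\VN$, since near each minimum $w$ is $\phi-v_j$ times a nonvanishing smooth function that depends continuously on $V$. Limits of solvable potentials are therefore balanced.

We prove sufficiency in three steps. The first is to show that {\it compositions of the functions \eqref{C} are dense in ${\cal D}$.} A dense group of circle diffeomorphisms expressible by radicals was found in \cite{DP}, but those maps are in general not rational, and would not keep the potential rational. Related cubic rational bijections of the line are used in \cite{GC} as layers of normalizing flows. What we need here is that $K_r$ is the Poisson kernel,
\be
K_r(\phi)=\sum_{n\in\mathbb Z}\left(\frac{r-1}{r+1}\right)^{|n|}e^{2in\phi}.
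\ee
A smooth $\pi$-periodic function $\xi$ is the limit of its Poisson integrals as $r\to\infty$, and each of these is the limit of its Riemann sums. Hence
\be\label{sum}
\tilde\xi(\phi)=\frac1M\sum_{l=1}^M\xi(l\pi/M)\,K_r(\phi-l\pi/M)
\ee
approximates $\xi$, with any given number of derivatives, if we take first $r$ and then $M$ large.

Given $h\in{\cal D}$, put $h_t(\phi)=(1-t)\phi+th(\phi)$ for $0\leq t\leq1$. This path lies in ${\cal D}$, and it is the flow of the periodic vector field $\xi_t=(\partial_th_t)\circ h_t^{-1}$. We replace $\xi_t$ by its approximation \eqref{sum}, which is uniform in $t$. By continuous dependence for the flow and its variational equations, the time-one map $\tilde h$ of $\tilde\xi_t$ is as close to $h$ as we wish, up to any given order $q$ of derivatives.

Now let $F_{t,\delta}$ be the composition of the $M$ functions \eqref{C} with $a=l\pi/M$ and $\epsilon=\delta\,\xi_t(l\pi/M)/M$, which are allowed for small $\delta$. Then
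\be
F_{t,\delta}(\phi)=\phi+\delta\,\tilde\xi_t(\phi)+O(\delta^2),
\ee
uniformly in $t$ and $\phi$, and the same holds after any number of $\phi$ derivatives. So $F_{t,\delta}$ is a consistent one-step scheme for the flow of $\tilde\xi_t$ together with its first $q$ variational equations. The standard error estimate for Euler's method shows that $F_{1-1/n,1/n}\circ\cdots\circ F_{0,1/n}$ differs from $\tilde h$ by $O(1/n)$, with $q$ derivatives. This proves the density.

The second step is to approximate a balanced $V$ by members of $\FN$. Suppose first that its masses have odd ratios. Let $U_0$ be the model \eqref{seed} with the same masses, and let $X$ and $X_0$ be primitives for $V$ and $U_0$ that obey \eqref{X}. We define $h$ by
\be\label{conj}
X_0(h(\phi))=X(\phi),
\ee
sending sector $j$ to sector $j$ and minima to minima. This is the argument behind the known classification of vector fields on the circle by their slopes and the invariant \eqref{I}; see \cite{Hit}.

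The definition makes sense because both primitives map sector $j$ monotonically onto $\mathbb R$, in the same direction. Near $v_j$ the function ${\rm sgn}(\phi-v_j)\,e^{\lambda_jX}$ is a smooth local coordinate. The same is true for $U_0$, with the same $\lambda_j$, and $h$ is the identity in these coordinates. Thus $h$ is smooth with $h'>0$, and \eqref{X} gives $h\in{\cal D}$. Differentiating \eqref{conj} we get $V=h^*U_0$. If $h_n\to h$ are compositions of functions \eqref{C}, then $h_n^*U_0$ belongs to $\FN$, has the masses of $V$, and tends to $V$.

For general masses, we choose nearby masses with odd ratios, with slopes $\tilde\lambda_j$, and set
\be
\tilde X=X+\sum_{j\in\mathbb Z}\left(\frac1{\tilde\lambda_j}-\frac1{\lambda_j}\right)\zeta(\phi-v_j)\ln|\phi-v_j| .
\ee
Here $\zeta$ is a fixed smooth cutoff of small support, equal to $1$ near the origin. The product $w\tilde X'$ is smooth, and tends to $1$ as $\tilde\lambda_j\to\lambda_j$. So $\tilde w=1/\tilde X'$ tends to $w$. It has slopes $\tilde\lambda_j$, and it is balanced because $\tilde X$ obeys \eqref{X}. The previous case applies to it, and a diagonal sequence gives $U_n\to V$ with $U_n\in\FN$.

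The third step makes the agreement exact. For $U$ near $V$, let $D(U)\in\mathbb R^d$ collect, over one period, the minima, the energies, and the values of $w,\dots,w^{(q)}$ at the marked points. Under the infinitesimal deformation of $V$ by a periodic function $\xi$,
\be
\delta v_j=-\xi(v_j),\qquad \delta w=\xi w'-w\xi' .
\ee
If $\xi$ vanishes near the minima we write $\xi=w\eta$, and then
\be
\delta w=-2V\eta',\qquad
\delta E_j=2(-1)^j\!\int_{v_j}^{v_{j+1}}\!V'\eta\,d\phi .
\ee
The linear map $\xi\mapsto\delta D$ is onto. Indeed, we first fix the $\delta v_j$ through the values $\xi(v_j)$. We then fix the variations at the marked points by adding terms $w\eta$ supported near them. Lastly we fix each $\delta E_j$ with a term supported in a small interval of sector $j$ that avoids the marked points and on which $V'\neq0$. No step disturbs the previous ones.

By \eqref{sum}, the kernels $K_r(\phi-a)$ span a dense subspace, so some $d$ of them give independent vectors $\delta D$. Let $C_1,\dots,C_d$ be the corresponding functions \eqref{C}, with parameters $\epsilon=(\epsilon_1,\dots,\epsilon_d)$, and put
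\be
G_U(\epsilon)=D\big((C_1\circ\cdots\circ C_d)^*U\big).
\ee
The map $G_V$ is smooth, with invertible Jacobian $J$ at the origin, and $G_{U_n}\to G_V$ uniformly near the origin. On the ball $|\epsilon|\leq\rho$, the continuous map
\be
\epsilon\mapsto\epsilon-J^{-1}\left[G_{U_n}(\epsilon)-D(V)\right]
\ee
is bounded by $O(\rho^2)$ plus a term that vanishes as $n\to\infty$. For small $\rho$ and large $n$ it sends the ball into itself, and Brouwer's theorem gives a fixed point, at which $G_{U_n}(\epsilon)=D(V)$. Since $\rho$ can be arbitrarily small, the corrected potentials still tend to $V$. They belong to $\FN$ and have the masses of $U_n$. This completes the proof of (I).

We go on to prescribe the minima, maxima and energies directly.

\medskip
(II) {\it Take any points $v_0<p_0<v_1<\dots<p_{N-1}<v_N=v_0+\pi$ and any positive numbers $H_j,E_j,m_j$, for $0\leq j<N$. There is a solvable potential with minima $v_j$, masses $m_j$ and kink energies $E_j$, whose only critical point in sector $j$ is a maximum of height $H_j$ at $p_j$, if and only if}
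\be\label{cond}
E_j<\sqrt{2H_j}\,(v_{j+1}-v_j),\qquad m_i/m_j\in\mathbb Q
\ee
{\it for all $i,j$. If the masses have odd ratios, for instance if they are equal, the potential can be taken in $\FN$.}
\medskip

Necessity follows from \eqref{E} and \eqref{rat}. For sufficiency we first build a smooth balanced potential with the given data. In sector $j$ we consider smooth functions $u=|w|$ that vanish at the two ends and are linear near them, with slopes $m_j$ and $-m_{j+1}$. We require $u'>0$ before $p_j$, $u'<0$ after $p_j$, $u(p_j)=\sqrt{2H_j}$ and $u''(p_j)<0$. These functions form a convex set. It contains narrow peaks of arbitrarily small area, and plateaus with area arbitrarily close to the bound in \eqref{cond}. So it contains a function of area $E_j$. With alternating signs, the pieces join into a smooth $w$.

If $N$ is even and $I\neq0$, we pick a sector with $(-1)^jI<0$ and measure the field there by $y=\phi-v_j$. We fix a smooth bump $\psi\geq0$ of unit area with compact support between $v_j$ and $p_j$. We then fix $\ell>0$ so small that $[0,2\ell]$ lies to the left of this support, and that $u'+\kappa\psi'>0$ on the support whenever $0\leq\kappa\leq\int_0^{2\ell}u\,dy$.

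For $\delta\ll\ell$, we lower $u$ smoothly inside $[\delta,2\ell]$, keeping its derivative positive, until its value at $\ell$ is at most $2u(\delta)$. We restore the area by adding $\kappa\psi$. This increases $(-1)^jI$ by at least
\be
\frac{\ell-\delta}{2u(\delta)}-\int_\delta^\ell\frac{dy}{u}-\int_{{\rm supp}\,\psi}\frac{dy}{u},
\ee
where $u$ is the original function. The first term grows as $1/\delta$, the second only as $\ln(1/\delta)$, and the third is fixed. So $I$ changes sign for small $\delta$, and a convex combination of the old and new functions has $I=0$ and the same data.

We now have a balanced $V$ with the required data. For odd ratios we apply (I), with agreement to first order at the points $p_j$. All the critical points of $V$ are nondegenerate, so for large $n$ the potential $U_n$ has no critical points other than $v_j$ and $p_j$.

For other rational ratios we only need a different starting sequence. We choose $c>0$ so that every $c/m_j$ is an even integer, and set
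\be
\Pi(\phi)=\prod_{j=0}^{2N-1}\left(\sin\frac{\phi-v_j}{2}\right)^{c/\lambda_j}.
\ee
This function is rational in $e^{i\phi}$, and $\Pi(\phi+\pi)=\Pi(\phi)^\sigma$. By \eqref{X}, $Q=(e^{cX}/\Pi)^{1/2}$ is smooth and positive and has the same symmetry. Let $Q_n$ be its Fourier partial sums, of period $2\pi$, and put
\be
g_n=\Pi(\phi)\,Q_n(\phi)\,Q_n(\phi+\pi)^\sigma,\qquad w_n=\frac{c\,g_n}{g_n'} .
\ee
The difference $1/w_n-1/w$ is smooth and tends to zero. So $w_n\to w$, with the same zeros and slopes. Since $g_n(\phi+\pi)=g_n(\phi)^\sigma$, the potential $w_n^2/2$ has period $\pi$ and is rational in $\tan\phi$. Its kinks obey $g_n(\phi)=e^{\pm cx}$, so $e^{i\phi}$ is algebraic in $e^{cx}$ and the potential is solvable. The correction in the third step above preserves solvability and the masses, and it finishes the proof of (II).

One may ask whether finite Fourier series, such as those of \cite{multi}, could replace the rational potentials in (I). They cannot, however many harmonics we allow.

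\medskip
(III) {\it If $V\in\VN$ is a limit of solvable finite Fourier series in $\VN$, each kink of $V$ is real analytic except at four points at most. Such limits are nowhere dense among the balanced potentials.}
\medskip

Consider first a solvable finite Fourier series. It is a Laurent polynomial in $z=e^{2i\phi}$, with poles at both $0$ and $\infty$. The function $g$ of \eqref{g} is meromorphic on the compact Riemann surface of $w=\sqrt{2V}$, which has at most two sheets, and
\be
\frac{dg}{g}=\frac{c\,dz}{2izw}.
\ee
There are at most four points over $z=0,\infty$. The form is regular at them, so $g$ takes finite nonzero values $\gamma_l$ there. Elsewhere the form has no zeros, since $w$ is finite and $dz$ has only simple zeros, at branch points, where $w$ vanishes too. Thus $g$ is an unramified covering over the complement of $0$, $\infty$ and the $\gamma_l$.

Along a kink we have $g=g_0e^{\pm cx}$. We remove from the complex $x$ plane the vertical lines $|g_0e^{\pm cx}|=|\gamma_l|$, of which there are at most four. The remaining regions are simply connected, so $z(x)$ continues holomorphically to each of them and omits $0$ and $\infty$. It also omits $e^{2iv_0}$, because over that value $dg/g$ has poles, so that $g$ is $0$ or $\infty$.

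Now take a sequence of such potentials tending to $V$, with the kinks of a given sector passing through the same field value at $x=0$. These kinks converge on the real axis to the kink of $V$. We pass to a subsequence in which the positions of the lines converge in $[-\infty,\infty]$. On a small disk around any other real point, the functions $e^{-2iv_0}z(x)$ eventually omit $0$, $1$ and $\infty$. By Montel's theorem they form a normal family. They have modulus one on the real axis, so a subsequence has a holomorphic limit. This proves the first claim.

For the second, take such a limit $V$ and an interval on which one of its kinks is analytic. We deform $V$ by an $h\in{\cal D}$ that differs from the identity, in each period, precisely on three separated open intervals inside the image of that interval. The new potential is balanced and as close to $V$ as we wish. Its kink fails to be analytic at six points, so it is not such a limit. The closed set of limits therefore has empty interior, which proves (III).

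We illustrate the family with $N=2$, $\mu=3$ and $\Theta=B_3$. Here
\be
W_\phi=\sin\phi\cos\phi\;\frac{3+\cos^2\phi}{1+3\cos^2\phi},
\ee
and the minima $0$ and $\pi/2$ have masses $1$ and $3$. The kink between them is
\be
\phi(x)={\rm arccot}\left[\sinh\left(\tfrac13\arcsinh e^{-3x}\right)\right],
\ee
with energy $E=1/6+(8/9)\ln2$.

For a triple sine-Gordon model we take $N=3$ and
\be
\Theta(\phi)=B_3\big(a+B_5(\phi-a)\big),
\ee
with $a={\rm arccot}[(3^{1/6}-3^{-1/6})/2]$, so that $B_3(a)=\pi/3$. The masses are $\mu/3$, $\mu/5$ and $\mu$. The three kinks \eqref{kink} join three different pairs of masses, so they are all distinct. Unlike the potentials of \cite{BLMS,multi}, this one has no reflection symmetry.

The sum rule already excludes very simple models. For $W_\phi=\cos2\phi\,(1+b\cos2\phi)$, with $0<b<1$, we have $N=2$ and both masses equal $2$. However,
\be
\frac1{W_\phi}=\frac1{\cos2\phi}-\frac{b}{1+b\cos2\phi},
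\ee
which gives $|I|=\pi b/\sqrt{1-b^2}$. Neither this potential nor any sufficiently close one in ${\cal V}_2$ is solvable.

In summary, two new deformation functions extend the models of \cite{BLMS} to the family \eqref{U}, with all the kinks given by \eqref{kink}. The $4N$ minima, maxima, heights and energies become independent, and the only restriction on the potentials that can be approximated is the sum rule $I=0$ for even $N$. No family of solvable rational potentials has a larger closure. The parameters that match given data are obtained from a fixed-point argument, and we have not bounded the number of factors in $\Theta$. For rational mass ratios that are not odd, the kinks in (II) are algebraic in an exponential, up to the final arctangent, and we leave open when they can be written with radicals.

\end{document}
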